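\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof.}\hspace{2mm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\title{Distances in random Schreier graphs of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the graph generated by $d\geq2$ independent uniform permutations of $n$
points acting on $r$-tuples, on $r$-subsets, or on any quotient in between. Here
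$d$ is fixed and $1\leq r\leq n^{1/12}$. Writing $N$ for the number of vertices,
we prove that the diameter equals $\log_{2d-1}N+\log_{2d-1}\log N+O(1)$ with high
probability, and that it takes one of two explicit consecutive values. This
determines the constant in the theorem of Friedman, Joux, Roichman, Stern and
Tillich that a few random permutations are quickly transitive. For $r\geq2$, the
upper bound available from the optimal spectral gap was $(2+o(1))\log_{2d-1}N$.

We also find the proportion of pairs of vertices at distance more than $L$, up to
a factor $1+o(1)$, even when it is a negative power of $N$. The results extend to
every non-trivial transitive action of the alternating group of degree at most
$\exp(n^{1/12})$.
\end{abstract}

\section{Introduction}

Many large sparse graphs are specified by a short rule rather than by a list of
edges. The basic example is the Schreier graph of a group action, in which every
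vertex is joined to its images under a few group elements. The distance between
two vertices is then the least number of moves needed to turn one state into
another, and the diameter is the cost of the hardest such task.

A graph with $N$ vertices and degree $q+1$ has diameter at least $\log_qN-O(1)$.
Bollob\'as and Fernandez de la Vega \cite{BdlV} showed that a random regular graph
comes close to this bound: its diameter is $\log_qN+\log_q\log N+O(1)$. One expects
a few random elements of a large simple group to do as well to first order,
although they contain far less randomness. For $\mathrm{PSL}_2(p)$, this is a
conjecture of Sardari \cite{Sar}; see also \cite{RS}. The usual way to bound such
diameters is through the spectral gap. However, an optimal gap only gives
$(2+o(1))\log_qN$, and it cannot give the constant $1$, since some Ramanujan graphs
have diameter at least $(\frac43-o(1))\log_qN$ \cite{Sar}.

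For the symmetric group, Friedman, Joux, Roichman, Stern and Tillich \cite{FJRST}
proved that, for fixed $r$, products of at most $C\log n$ factors chosen from a
few random permutations map every $r$-tuple to every other one. In this paper we
find the best constant $C$, together with the second-order term, and we allow $r$
to grow as a power of $n$.

\subsection{Model definition}

Fix $d\geq2$ and put $q=2d-1$. Let $\sigma_1,\ldots,\sigma_d$ be independent uniform
permutations of $[n]=\{1,\ldots,n\}$. The elements of $[n]$ are called {\it points}.
Let $F$ be the free group on $a_1,\ldots,a_d$. A {\it letter} is one of the $2d$
symbols $a_i^{\pm1}$, and a {\it word} is an element of $F$ in reduced form. We let
$F$ act on $[n]$ from the right, with $a_i$ acting as $\sigma_i$. It then also acts
on subsets of $[n]$, and on the set $\Omega$ of $r$-tuples of distinct points.

Let $H$ be any subgroup of $\Sym(r)$. For $y\in\Omega$ and $h\in H$, write
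$y^h=(y_{h(1)},\ldots,y_{h(r)})$. The vertices of our graph $G$ are the classes
$\{y^h:h\in H\}$, and the class of $x$ is joined to the class of $xs$ for each
letter $s$. Thus $G$ has
\begin{equation}
 N=\frac{n(n-1)\cdots(n-r+1)}{|H|}
\end{equation}
vertices, and the distance between the classes of $x$ and $y$ is
\begin{equation}
 D(x,y)=\min\{|w|:\ xw=y^h\text{ for some }h\in H\},
\end{equation}
where $\min\emptyset=\infty$. The trivial group $H$ gives the action on tuples,
and $H=\Sym(r)$ gives the action on $r$-subsets. Our only assumption is that
\begin{equation}\label{range}
 1\leq r\leq n^{1/12}.
\end{equation}
The parameters $r$ and $H$, as well as the length $L$ below, may depend on $n$ in
any way. Limits are taken as $n\to\infty$, and `with high probability' means with
probability $1-o(1)$. Constants denoted by $C$ or implicit in $O(\cdot)$ depend
only on $d$.

\subsection{Main results}

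The number of words of length at most $L$, and its ratio to $N$, are
\begin{equation}
 M_L=1+\frac{q+1}{q-1}(q^L-1),\qquad \lambda_L=\frac{M_L}{N}.
\end{equation}
Note that $M_{L+1}=qM_L+2$. Define $\kappa$ by $\binom nr=N^\kappa$. Since
$(n/r)^r\leq\binom nr\leq N\leq n^r$, we have $\frac{11}{12}\leq\kappa\leq1$.

\begin{theorem}[Threshold for the diameter]\label{thm-diam}
Assume (\ref{range}) and fix $\eps>0$.
\begin{itemize}
\item[{\rm(i)}] If $\lambda_L\leq(2\kappa-\eps)\log N$, then $\diam G>L$ with high
probability.
\item[{\rm(ii)}] If $\lambda_L\geq(4-2\kappa+\eps)\log N$, then $\diam G\leq L$ with
high probability.
\end{itemize}
\end{theorem}

For $r$-subsets we have $\kappa=1$, and for $r=n^{o(1)}$ we have $\kappa\to1$,
whatever $H$ is. In both cases the two bounds meet, and the threshold is
$M_L=(2+o(1))N\log N$. In general, $2\kappa>\frac74$ and $4-2\kappa<\frac{21}4$,
while $M_{L+1}\geq3M_L$. This gives the following consequence.

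\begin{corr}[Two-point concentration of the diameter]\label{cor-two}
Assume (\ref{range}), and let $L_0$ be the least integer with
$M_{L_0}\geq\frac74N\log N$. With high probability, $\diam G\in\{L_0,L_0+1\}$.
In particular,
\begin{equation}
 \diam G=\log_qN+\log_q\log N+O(1).
\end{equation}
\end{corr}

For example, with two random permutations, the word length that is necessary and
sufficient to map every $r$-tuple to every other one is
$r\log_3n+\log_3(r\log n)+O(1)$.

Part (i) of Theorem \ref{thm-diam} comes from a more precise statement. Let $T_L$
be the proportion of ordered pairs of vertices of $G$ at distance more than $L$.

\begin{theorem}[The distance profile]\label{thm-profile}
Assume (\ref{range}) and fix $\eps>0$. If $\lambda_L\leq(2\kappa-\eps)\log N$, then
\begin{equation}
 e^{\lambda_L}T_L\longrightarrow1\qquad\text{in probability}.
\end{equation}
\end{theorem}

For bounded $\lambda_L$, this identifies the fluctuations of the typical distance.

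\begin{corr}[Limit law for the typical distance]\label{cor-typ}
Assume (\ref{range}), and let $x,y$ be independent and uniform in $\Omega$. With
$\alpha_N=\lfloor\log_qN\rfloor-\log_qN$, and for fixed $i\in\mathbb Z$,
\begin{equation}\label{typ}
 \prob\big(D(x,y)>\lfloor\log_qN\rfloor+i\big)
 =\exp\Big\{-\frac{q+1}{q-1}\,q^{\alpha_N+i}\Big\}+o(1).
\end{equation}
\end{corr}

Finally, these results do not depend on a special choice of action.

\begin{theorem}[Arbitrary actions of the alternating group]\label{thm-alt}
Let $\Alt(n)$ act transitively on a set of size $N$, where
$1<N\leq\exp(n^{1/12})$. Let $G$ be the Schreier graph of $d\geq2$ independent
uniform elements of $\Alt(n)$. Then $\diam G\in\{L_0,L_0+1\}$ with high
probability. Moreover, $e^{\lambda_L}T_L\to1$ in probability whenever
$\lambda_L\leq\frac74\log N$.
\end{theorem}

We have not optimized the exponent $1/12$. Our method does require $r$ to be at
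most a small power of $n$, so it does not determine the diameter of the Cayley
graph of $\Sym(n)$.

\subsection{Methodology and heuristics}

A given word joins two given vertices with probability about $1/N$. If the $M_L$
words behaved independently, then two vertices would be at distance more than $L$
with probability $e^{-\lambda_L}$. The last of the $N^2$ pairs would then be joined
when $\lambda_L$ is about $2\log N$.

In a random regular graph, this is made rigorous by revealing the neighbourhoods
of both vertices until they have size about $\sqrt{N\log N}$, and estimating the
probability that their unpaired stubs are not matched to each other
\cite{BdlV,HHV}. This cannot be done in $G$. Already for $r=2$, such neighbourhoods
have more vertices than there are values of $\sigma_1,\ldots,\sigma_d$ to reveal.

We therefore stop the growth much earlier, at depth $O(\log\log N)$, and leave the
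long middle part of each word unrevealed. A connection from $x$ to $y$ then
typically consists of $r$ disjoint paths in $[n]$ between the two neighbourhoods.
Each of the very many possible connections prescribes only $O(r^2\log n)$ values of
the permutations. Once the neighbourhoods are known, no stub is shared by more than
a small part of the connections. A form of the local lemma then shows that the
probability that none of them is present is given by the Poisson formula, with
{\it relative} error $o(1)$. This is precise enough for a union bound over all
pairs, and for a second moment argument.

For the diameter we must treat every tuple, including those whose entries lie
close together. For such tuples, different words can describe the same connection.
We show that this forces a short relation between the underlying $r$-subsets. Such
relations are rare, and each of them costs at most a factor $2$ in the exponent.

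\subsection{Related work}

For $r=1$, the graph $G$ is the permutation model of a random regular graph, and
Corollary \ref{cor-two} is a version of the theorem in \cite{BdlV}. The law in
(\ref{typ}) is the one found for the regular configuration model by van der
Hofstad, Hooghiemstra and Van Mieghem \cite{HHV}.

For $r\geq2$, the earlier bounds known to us come from expansion, starting with
\cite{FJRST}. The non-trivial eigenvalues of $G$ are at most $2\sqrt q+o(1)$ in
absolute value. This was proved by Friedman \cite{Fri} for $r=1$, by Bordenave and
Collins \cite{BC} for $r=2$, by Chen, Garza-Vargas, Tropp and van Handel \cite{CGTH}
for every fixed $r$, and by Cassidy \cite{Cas} for $r\leq n^\alpha$ with
$\alpha<1/20$. By results of Lubetzky and Peres \cite{LP} and Sardari \cite{Sar}, it
follows that {\it most} pairs are at distance $(1+o(1))\log_qN$, and that the
diameter is at most $(2+o(1))\log_qN$. We remove the factor $2$ and reduce both
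error terms to $O(1)$. Our proofs use no spectral information.

Dona and Sabatini \cite{DS} found the order of the diameter for arbitrary
transitive actions when there are at least $(\log N)^{1+\eps}$ random generators.
For the Cayley graph of two random permutations, Helfgott, Seress and Zuk
\cite{HSZ} used the action on tuples to prove the bound $n^2(\log n)^{O(1)}$.

Two of our tools are adapted from earlier work. Lemma \ref{lem-poisson} combines
the lopsided local lemma of Erd\H os and Spencer \cite{ES}, in the form developed
for random matchings by Lu and Sz\'ekely \cite{LS}, with the proof of Janson's
inequality by Boppana and Spencer \cite{BoS}. Two-sided Poisson estimates for
matchings, under different hypotheses, appear in \cite{LS}. The counting of
coincidences in Section \ref{app-reg} goes back to Broder and Shamir \cite{BrS}.

\subsection{Organization of the paper}

Section \ref{sec-poisson} contains the Poisson estimate. In Section
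\ref{sec-constr} we construct the neighbourhoods and the connections between them,
and state three propositions. Theorems \ref{thm-diam} and \ref{thm-profile} are
deduced from these in Section \ref{sec-proof}, and Theorem \ref{thm-alt} is proved
in Section \ref{sec-alt}. The proofs of the three propositions are in the appendix.

\section{A Poisson estimate for random permutations}\label{sec-poisson}

A {\it stub} is a pair $(v,s)$ of a point and a letter. An {\it edge} is a pair of
stubs of the form $\{(v,s),(v',s^{-1})\}$, and a {\it pattern} is a set of disjoint
edges. We view a pattern as a labelled graph on $[n]$. The permutations are
identified with the pattern $\sigma$ of all edges $\{(v,s),(vs,s^{-1})\}$.

For a pattern $K$, let $\prob_K$ and $\expec_K$ denote probability and expectation
given $K\subset\sigma$. Under $\prob_K$, the partner of a stub $(v,s)$ not covered
by $K$ is uniform among the uncovered stubs with letter $s^{-1}$. There are between
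$n-|K|$ and $n$ of these. For a pattern $A$, we abbreviate
$\prob_K(A\subset\sigma)$ to $\prob_K(A)$.

\begin{lemma}[Poisson estimate]\label{lem-poisson}
Let $|K|\leq n/4$ and $k^2\leq n/100$. Let ${\cal A}$ be a family of non-empty
patterns on the stubs not covered by $K$, each with at most $k$ edges. Let $E$ be
the event that $\sigma$ contains no member of ${\cal A}$. Put $p_A=\prob_K(A)$ and
\[
 \mu=\sum_{A\in{\cal A}}p_A,\qquad
 \theta=\max_{\text{stubs }e}\ \sum_{A\text{ covers }e}p_A,\qquad
 \Delta=\sum_{A\in{\cal A}}p_A
 \sum_{\substack{B\in{\cal A},\,B\neq A\\B\cap A\neq\emptyset}}\prob_{K\cup A}(B).
\]
Suppose that $\delta=16k\theta\leq\frac12$. Then every pattern $Q$ with at most
$4k$ edges satisfies
\begin{equation}\label{cond}
 \prob_K(Q\mid E)\leq2\,\prob_K(Q),
\end{equation}
and
\begin{equation}\label{poisson}
 \exp\{-\mu-O(\mu\delta)\}\leq\prob_K(E)
 \leq\exp\{-\mu+2\Delta+O(\mu^2k^2/n)\}.
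\end{equation}
\end{lemma}

\proof
For a pattern $Q$ on the uncovered stubs, define $\sigma^Q$ by inserting the edges
of $Q$ in a fixed order. To insert an absent edge $\{e,f\}$, replace the current
edges $\{e,f'\}$ and $\{e',f\}$ by $\{e,f\}$ and $\{e',f'\}$. Each insertion maps
equally many matchings to every matching that contains the new edge. Hence, if
$\sigma$ has law $\prob_K$, then $\sigma^Q$ has law $\prob_{K\cup Q}$. Edges of
$\sigma$ that have no stub in common with $Q$ are kept.

For ${\cal B}\subset{\cal A}$, let $E_{\cal B}$ be the event that $\sigma$ contains
no member of ${\cal B}$. We show by induction on $|{\cal B}|$ that
$\prob_K(E_{\cal B})>0$ and that, for $|Q|\leq4k$,
\begin{equation}\label{ind}
 \prob_K(Q\mid E_{\cal B})\leq\frac{\prob_K(Q)}{1-\delta}.
\end{equation}
Positivity follows from the induction hypothesis, because $2p_A\leq2\theta<1$. For
(\ref{ind}), we may assume that $Q$ uses only uncovered stubs. Let ${\cal B}_1$
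consist of the members of ${\cal B}$ that share a stub with $Q$, and let
${\cal B}_2={\cal B}\setminus{\cal B}_1$. A member of ${\cal B}_2$ that is contained
in $\sigma$ is also contained in $\sigma^Q$. Therefore
$\prob_{K\cup Q}(E_{{\cal B}_2})\leq\prob_K(E_{{\cal B}_2})$, or equivalently
$\prob_K(Q\mid E_{{\cal B}_2})\leq\prob_K(Q)$. If ${\cal B}_1$ is non-empty, the
induction hypothesis gives
\[
 \prob_K(E_{{\cal B}_1}\mid E_{{\cal B}_2})\geq1-2\sum_{B\in{\cal B}_1}p_B
 \geq1-16k\theta .
\]
Dividing the two bounds proves (\ref{ind}), and hence (\ref{cond}).

Now order ${\cal A}$, and let $E_{<A}$ be the event that $\sigma$ contains no
pattern preceding $A$. Then
\begin{equation}\label{product}
 \prob_K(E)=\prod_{A\in{\cal A}}\big(1-\prob_K(A\mid E_{<A})\big).
\end{equation}
The lower bound in (\ref{poisson}) follows from (\ref{ind}) and $p_A\leq\delta/16$.
For the upper bound, Bayes' rule gives
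\[
 \prob_K(A\mid E_{<A})
 =p_A\frac{\prob_K(\sigma^A\in E_{<A})}{\prob_K(E_{<A})}
 \geq p_A\Big(1-\sum_{B\neq A}
 \prob_K\big(B\subset\sigma^A,\,B\not\subset\sigma\,\big|\,E_{<A}\big)\Big).
\]
The event $\{B\subset\sigma^A,B\not\subset\sigma\}$ is determined by the edges of
$\sigma$ at the stubs of $A$ and $B$. It is thus a disjoint union of events
$\{Q\subset\sigma\}$ with $|Q|\leq4k$. By (\ref{ind}), the conditioning at most
doubles its probability. Without the conditioning, there are three cases. If $A$
and $B$ share no stub, the probability is
$\prob_{K\cup A}(B)-p_B=O(p_Bk^2/n)$. If they share a stub but no edge, it is $0$.
If they share an edge, it is at most $\prob_{K\cup A}(B)$. Substituting into
(\ref{product}) and using $1-t\leq e^{-t}$ completes the proof.
\qed

\section{Construction of the neighbourhoods and their connections}\label{sec-constr}

From now on we write $\lambda=\lambda_L$ and assume that
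\begin{equation}\label{standing}
 (\log n)^{-1}\leq\lambda\leq4(q+2)\log N .
\end{equation}
Then $L$ and $\log N$ are both of order $r\log n$. We use the parameters
\begin{equation}\label{param}
\begin{gathered}
 \Lambda=(\log n)^{20},\qquad m=r(\log n)^{30},\qquad k=\lfloor m^2\rfloor,\\
 j=\lceil4\log_qm\rceil,\qquad J=\lceil7\log_qm\rceil,\qquad \ell=2J.
\end{gathered}
\end{equation}
By (\ref{range}), for large $n$ they satisfy
\begin{equation}\label{sizes}
 \lambda=o(m),\quad rL\leq k,\quad m^{11}\leq q^{j+J}\leq n^{0.92},\quad
 \ell=o(L),\quad M_\ell=N^{o(1)}.
\end{equation}
All error terms below are uniform in the tuples and patterns involved. The sets of
entries of tuples $x,y,x',y'$ are denoted by $X,Y,X',Y'$.

\subsection{Regular patterns}

Let $P$ be a pattern. A word $g$ {\it takes $v$ to $v'$ in $P$} if the walk from
$v$ along $g$ uses only edges of $P$ and ends at $v'$. It takes an $r$-set $X$ to
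$X'$ in $P$ if it takes the points of $X$ to the points of $X'$ in $P$, in some
order. We call $P$ {\it regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] For all points $v,v'$ and all $t\leq j+J$, at most $\Lambda$ words of
length $t$ take $v$ to $v'$ in $P$.
\item[(R2)] For every $r$-set $X$, the words of length at most $\ell$ that take $X$
to itself in $P$ commute with each other.
\end{itemize}
The {\it defect} of a pair $(x,y)$ in $P$ is the number of true statements among the
following three, all of which refer to words of length at most $\ell$:
\begin{enumerate}
\item some non-trivial word takes $X$ to $X$ in $P$;
\item some non-trivial word takes $Y$ to $Y$ in $P$;
\item some word takes $X$ to $Y$ in $P$.
\end{enumerate}
Two pairs $(x,y)$ and $(x',y')$ are {\it linked} in $P$ if there are words of length
at most $\ell$ taking $X$ to $X'$ and $Y$ to $Y'$ in $P$, or $X$ to $Y'$ and $Y$ to
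$X'$. Removing edges from $P$ preserves regularity and creates no defects or links.

A {\it pattern count} is a sum of indicators of events $\{Q\subset\sigma\}$ with
$|Q|\leq k$, where repetitions are allowed. If we follow prescribed words from
prescribed points for at most $k$ steps in total, then the indicator of any event
determined by the traversed edges is a pattern count.

\begin{prop}[Regularity of $\sigma$]\label{prop-reg}
There is a pattern count $R$ with $\expec[R]=o(1)$ such that $R\geq1$ whenever
$\sigma$ is not regular. Moreover, let $\Phi$ be the number of pairs $(X,g)$ with
$|X|=r$, $1\leq|g|\leq\ell$ and $Xg=X$. Then
$\expec[\Phi]\leq\expec[\Phi^2]\leq N^{o(1)}$.
\end{prop}

\subsection{Routes and plans}

Fix one or two pairs of tuples. Their {\it neighbourhood} $K$ is the set of edges of
$\sigma$ that lie on walks of length at most $j$ from the entries of these tuples.
Let $V(K)$ be the set of points on these edges. Both $|K|$ and $|V(K)|$ are at most
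$4rM_j\leq Crm^4\leq m^5$. For each possible value $K$, the event that the
neighbourhood equals $K$ is just $\{K\subset\sigma\}$. Thus, given the
neighbourhood, $\sigma$ has law $\prob_K$.

Follow a word from an entry for as long as the edges belong to $K$. If the walk is
stopped after $t$ steps by a stub that $K$ does not cover, we call $t$ the
{\it exit time} and this stub the {\it exit stub}. Exit times are at least $j$.
For one of our pairs $(x,y)$, a word $w$ with $L-j\leq|w|\leq L$ is
{\it admissible} if:
\begin{itemize}
\item[(a)] the $r$ walks from the $x_i$ along $w$, and the $r$ walks from the $y_i$
along $w^{-1}$, have exit times less than $J$;
\item[(b)] their $2r$ exit stubs, denoted by $e_i$ and $f_i$ respectively, are
distinct;
\item[(c)] the subwords of length $\lfloor L/2\rfloor$ at all positions of $w$ and
of $w^{-1}$ are pairwise distinct.
\end{itemize}

A {\it route} for $(x,y)$ is a pair $(w,h)$ with $w$ admissible and $h\in H$. Let
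$z_i$ be what remains of $w$ after removing the initial part followed in $K$ from
$x_i$, and the final part followed backwards in $K$ from $y_{h(i)}$. We call
$(e_i,z_i,f_{h(i)})$ the $i$th {\it segment} of the route, and we identify a segment
$(e,z,f)$ with its reversal $(f,z^{-1},e)$. The unordered set of the $r$ segments
is the {\it plan} of the route.

A {\it realization} of a plan is a pattern consisting of one path for each segment
$(e,z,f)$. This path starts with the stub $e$, reads $z$, and ends with the stub
$f$. We require all interior points of the $r$ paths to be distinct and to lie
outside $V(K)$. The plan is {\it realized} if $\sigma$ contains one of its
realizations. In that case $xw=y^h$, so that $D(x,y)\leq L$.

A realization determines its plan, and $\sigma$ contains at most one realization of
each plan. If the segments have total length $b\leq k$, then a realization is
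specified by an ordered choice of $b-r$ distinct points outside $V(K)$. Its
probability lies between $n^{-b}$ and $(n-m^5-k)^{-b}$. Hence, for every plan $\pi$,
\begin{equation}\label{oneplan}
 \prob_K(\pi\text{ is realized})=\big(1+O(m^7/n)\big)\,n^{-r}.
\end{equation}
Different routes may have the same plan. The next proposition limits this effect.

\begin{prop}[The number of plans]\label{prop-count}
Let $K$ be a regular neighbourhood of one or two pairs. If one of these pairs has
defect $\iota$ in $K$, then its set of plans $\Pi$ satisfies
\begin{equation}\label{count}
 2^{-\iota}\lambda-o(1)\leq|\Pi|\,n^{-r}\leq\lambda .
\end{equation}
If there are two pairs and they are not linked in $K$, then they have no plan in
common.
\end{prop}

\subsection{The probability that no plan is realized}

The neighbourhood of a single pair is {\it tree-like} if the $2r$ entries are
distinct and their balls of radius $j$ in $K$ are disjoint trees. In this case $K$
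is regular and the pair has defect $0$ in $K$.

\begin{prop}[Connecting the neighbourhoods]\label{prop-conn}
Let $K$ be a regular neighbourhood of one or two pairs, let $\Pi$ be the set of all
their plans, and let $E$ be the event that no plan in $\Pi$ is realized. Then
\begin{equation}\label{conn-up}
 \prob_K(E)\leq(1+o(1))\exp\{-|\Pi|n^{-r}\}.
\end{equation}
If $K$ is the tree-like neighbourhood of one pair, then also
\begin{equation}\label{conn-low}
 \prob_K(E)\geq(1-o(1))\,e^{-\lambda},
\end{equation}
and $\expec_K[Z\mid E]\leq2\,\expec_K[Z]$ for every pattern count $Z$.
\end{prop}

\section{Proof of Theorems \ref{thm-diam} and \ref{thm-profile}}\label{sec-proof}

In this section $x$ and $y$ are uniform in $\Omega$, independent of each other and
of $\sigma$. Call a pair {\it remote} if $\sigma$ is regular, the pair has defect
$0$ in $\sigma$, and its distance exceeds $L$. Let $T'$ be the proportion of remote
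pairs in $\Omega^2$. There are four steps, the first three under assumption
(\ref{standing}).
\begin{enumerate}
\item We bound the probability that $D(x,y)>L$ from above, according to the defect.
\item We show that $\expec[T']=(1+o(1))e^{-\lambda}$.
\item We bound the second moment of $T'$.
\item We deduce the two theorems.
\end{enumerate}

\noindent{\bf Step 1: The upper bound.}
The sets $X$ and $Y$ are independent and uniform among the $N^\kappa$ sets of size
$r$. By Proposition \ref{prop-reg} and (\ref{sizes}), the defect of $(x,y)$ in
$\sigma$ is at least $1$ with probability at most
\begin{equation}\label{def1}
 (2\expec[\Phi]+M_\ell)N^{-\kappa}\leq N^{-\kappa+o(1)},
\end{equation}
and it is at least $2$ with probability at most
\[
 (\expec[\Phi^2]+2M_\ell\expec[\Phi])N^{-2\kappa}\leq N^{-2\kappa+o(1)}.
\]
The same bounds hold for the defect $\iota$ in the neighbourhood $K$ of $(x,y)$.
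If $D(x,y)>L$, then no plan is realized. For regular $K$, Propositions
\ref{prop-count} and \ref{prop-conn} therefore give
$\prob_K(D(x,y)>L)\leq(1+o(1))\exp\{-2^{-\iota}\lambda\}$. Since $\iota\leq3$,
averaging over $x$, $y$ and $K$ yields
\begin{equation}\label{upper}
 \expec\big[T_L{\bf 1}_{\{\sigma\text{ regular}\}}\big]
 \leq(1+o(1))e^{-\lambda}+N^{-\kappa+o(1)}e^{-\lambda/2}
 +N^{-2\kappa+o(1)}e^{-\lambda/8}.
\end{equation}
The case $\iota=0$ alone gives $\expec[T']\leq(1+o(1))e^{-\lambda}$.

\bigskip
\noindent{\bf Step 2: The first moment of $T'$.}
The tuples $x$ and $y$ are disjoint with probability $1-O(r^2/n)$. Fix two disjoint
tuples. When their neighbourhood is revealed, each of at most $m^5$ edges ends at a
point seen before with probability $O(m^5/n)$. So the neighbourhood is tree-like
with probability $1-O(m^{10}/n)$.

Let $Z$ be the number of pairs $(w,h)$ with $|w|\leq L$, $h\in H$ and $xw=y^h$. The
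law of $\sigma$ is invariant under relabelling the points. Hence $xw$ is equally
likely to be any tuple disjoint from $x$, and $\expec[Z]\leq(1+O(r^2/n))\lambda$.
Any two tree-like values of $K$ differ by a relabelling that fixes the entries of
$x$ and $y$, so $\expec_K[Z]$ is the same for all of them. Consequently, for
tree-like $K$,
\begin{equation}\label{allwords}
 \expec_K[Z]\leq\big(1+O(m^{10}/n)\big)\lambda=\lambda+o(1).
\end{equation}

Let $Z_1$ count those pairs $(w,h)$ in $Z$ that are not routes with a realized
plan. Then $Z-Z_1$ is at least the number of realized plans. By (\ref{oneplan}) and
(\ref{count}), this number has mean $\lambda+o(1)$. Thus (\ref{allwords}) gives
$\expec_K[Z_1]=o(1)$. For fixed $K$, the variable $Z_1$ is a pattern count.

Next, let
\[
 Z_2=\sum_{1\leq|g|\leq\ell}\big({\bf 1}_{\{Xg=X\}}+{\bf 1}_{\{Yg=Y\}}\big)
 +\sum_{|g|\leq\ell}{\bf 1}_{\{Xg=Y\}} .
\]
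This is also a pattern count. Its mean over $x$, $y$ and $\sigma$ is the left-hand
side of (\ref{def1}), which is $o(1)$. If no plan is realized and $Z_1+Z_2+R=0$,
then $(x,y)$ is remote. Proposition \ref{prop-conn} thus shows that, for tree-like
$K$,
\[
 \prob_K\big((x,y)\text{ is remote}\big)
 \geq(1-o(1))\,e^{-\lambda}\big(1-2\expec_K[Z_1+Z_2+R]\big).
\]
We average over $x$, $y$ and the tree-like $K$, and use $\expec[R]=o(1)$. Together
with Step 1, this gives
\begin{equation}\label{first}
 \expec[T']=(1+o(1))e^{-\lambda}.
\end{equation}

\bigskip
\noindent{\bf Step 3: The second moment of $T'$.}
For any $\sigma$ and any pair, the proportion of pairs that are linked to it in
$\sigma$ is at most $2M_\ell^2N^{-2\kappa}$. Linked pairs therefore contribute at
most $N^{-2\kappa+o(1)}\expec[T']$ to $\expec[(T')^2]$.

Now fix two pairs, and suppose that both are remote and that they are not linked in
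$\sigma$. Then their joint neighbourhood $K$ is regular, both have defect $0$ in
$K$, and they are not linked in $K$. For any such $K$, Proposition \ref{prop-count}
provides at least $(2\lambda-o(1))n^r$ distinct plans. By (\ref{conn-up}), the
probability under $\prob_K$ that none is realized is at most
$(1+o(1))e^{-2\lambda}$. Hence
\begin{equation}\label{second}
 \expec[(T')^2]\leq(1+o(1))e^{-2\lambda}+N^{-2\kappa+o(1)}e^{-\lambda}.
\end{equation}

\bigskip
\noindent{\bf Step 4: Completion of the proofs.}
We begin with Theorem \ref{thm-profile}. A ball of radius $L$ has at most $M_L$
vertices, so $1-\lambda\leq T_L\leq1$. This settles the case
$\lambda<1/\log n$. In the remaining case, (\ref{standing}) holds and
$e^\lambda\leq N^{2\kappa-\eps}$. By (\ref{first}), (\ref{second}) and Chebyshev's
inequality, $e^\lambda T'\to1$ in probability. The last two terms of (\ref{upper})
are $o(e^{-\lambda})$. Therefore the non-negative variable
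$T_L{\bf 1}_{\{\sigma\text{ regular}\}}-T'$ has mean $o(e^{-\lambda})$. Since
$\sigma$ is regular with high probability, Theorem \ref{thm-profile} follows from
Markov's inequality. In particular, $T_L>0$ with high probability, which is
Theorem \ref{thm-diam}(i).

For Theorem \ref{thm-diam}(ii), we may assume that $\eps<1$ and that $L$ is the
least integer with $\lambda_L\geq(4-2\kappa+\eps)\log N$. Then (\ref{standing})
holds. If $\diam G>L$, then $T_L\geq N^{-2}$. As
$\frac{11}{12}\leq\kappa\leq1$, Markov's inequality and (\ref{upper}) give
\[
 \prob(\diam G>L,\ \sigma\text{ regular})
 \leq N^{-\eps+o(1)}+N^{-\eps/2+o(1)}+N^{\frac16-\frac14+o(1)}=o(1).
\]
\qed

\section{On other actions of the alternating group}\label{sec-alt}

We use the classical description of subgroups of small index
\cite[Theorem 5.2A]{DM}. Let $n$ be large and $1\leq t\leq n/2$. Let
$\Gamma\leq\Alt(n)$ have index less than $\binom nt$ and, if $n$ is even, different
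from $\frac12\binom n{n/2}$. Then there is a set $X\subset[n]$ with $|X|<t$ such
that $\Gamma$ lies between the pointwise and the setwise stabilizer of $X$ in
$\Alt(n)$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-alt}.}
Take $t=\lfloor n^{1/12}\rfloor$, so that $N<\binom nt$ for large $n$. We apply the
above result to the stabilizer $\Gamma$ of a vertex. Since $N>1$, the size $r$ of
$X$ satisfies (\ref{range}). The setwise stabilizer of $X$ maps onto $\Sym(X)$, and
the kernel is the pointwise stabilizer. So $\Gamma$ is the full preimage of a
subgroup $H\leq\Sym(X)$. The action is therefore isomorphic to the action on
$r$-tuples modulo $H$.

Uniform elements of $\Alt(n)$ are uniform elements of $\Sym(n)$ conditioned to be
even. This conditioning increases probabilities by a factor of at most $2^d$. The
claims now follow from Corollary \ref{cor-two} and Theorem \ref{thm-profile}.
\qed

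\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop-reg}}\label{app-reg}

Fix a set $U$ of $s$ points. Follow prescribed words from prescribed points of $U$,
for at most $b$ steps in total, where $s\leq b\leq n/4$. We reveal edges as they are
needed. Let $\Theta$ be the graph formed by $U$ and the traversed edges, and let
$\chi(\Theta)$ be its number of edges minus its number of points.

Call a step a {\it hit} if it reveals a new edge that ends in $U$ or at a point
visited before. There are exactly $s+\chi(\Theta)$ hits. Given the past, a step is a
hit with probability at most $4b/n$. A union bound over the times of the hits gives,
for $a\geq0$ and $12b^2\leq sn$,
\begin{equation}\label{hits}
 \prob(\chi(\Theta)\geq a)\leq\Big(\frac{12b^2}{sn}\Big)^{s+a}.
\end{equation}

\begin{lemma}\label{lem-commute}
Let $1\leq\rho\leq r$ and $t=O(\log n)$. Let $R(\rho,t)$ be the number of triples
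$(X,g,g')$ in which $X$ is a $\rho$-set and $g,g'$ are non-commuting words of length
at most $t$ that fix $X$. Then
\[
 \expec[R(\rho,t)]\leq M_t^2\big(Ct^3\sqrt{\rho/n}\big)^{\rho}.
\]
\end{lemma}

\proof
Follow $g$ and $g'$ from every point of $X$. We claim that $\chi(\Theta)\geq\rho/2$
if both words fix $X$.

Consider the subgraph traced by $g$ and $g'$ from $X$ in the Schreier graph on
$\rho$-sets. It is connected, and its fundamental group is not cyclic. Repeated
deletion of leaves therefore leaves a core with minimum degree at least $2$ and
with a vertex of degree at least $3$. Each edge of the core stands for $\rho$ edges
of $\Theta$. Let $\Theta_0$ be the graph formed by all these edges.

If a $\rho$-set has degree $i$ in the core, then each of its points has $i$ stubs
with different letters in $\Theta_0$. So $\Theta_0$ has minimum degree at least $2$,
and at least $\rho$ of its points have degree at least $3$. This gives
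$\chi(\Theta_0)\geq\rho/2$. Every point of $\Theta$ is connected to $\Theta_0$ within
$\Theta$, so $\chi(\Theta)\geq\chi(\Theta_0)$, which proves the claim.

By (\ref{hits}) with $s=\rho$ and $b=2\rho t$, a given triple is counted with
probability at most $(48\rho t^2/n)^{3\rho/2}$. There are at most
$M_t^2(en/\rho)^\rho$ triples.
\qed

\noindent{\it Condition (R2).}
If (R2) fails for $\sigma$, then $R(r,\ell)\geq1$. By Lemma \ref{lem-commute} and
(\ref{sizes}), $\expec[R(r,\ell)]\leq N^{o(1)}n^{-r/3}=o(1)$.

\medskip
\noindent{\it Condition (R1).}
Let $t_1=\lfloor\frac1{10}\log_qn\rfloor$. Lemma \ref{lem-commute} gives
$\expec[R(1,2t_1)]\leq n^{\frac25-\frac12+o(1)}=o(1)$. Suppose that $R(1,2t_1)=0$.
Pairwise commuting elements of $F$ lie in a cyclic subgroup, and such a subgroup has
at most $4t_1+1$ elements of length at most $2t_1$. So at most $4t_1+1\leq\log n$
words of length at most $t_1$ take one given point to another.

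A word of length $t\leq j+J$ can be cut into ten pieces of length at most $t_1$.
Hence, within a subgraph of $\sigma$ on at most $30\log n$ points, the number of
words of length $t$ that take $v$ to $v'$ is at most
\[
 (30\log n)^9(\log n)^{10}<\Lambda .
\]
If (R1) fails for $v,v',t$, we can therefore choose $30$ words of length $t$ from
$v$ to $v'$, one after another, so that each uses an edge not used by the earlier
ones. Let $R'$ be the number of such choices of $v$, $v'$, $t$ and the $30$ words.

Take $U=\{v,v'\}$. Each of the $30$ walks contains a hit. Indeed, if its last new
edge ended at a new point, then the walk could not stop there, and its next edge
would also be new because the word is reduced. Thus, by (\ref{sizes}),
\[
 \expec[R']\leq n^2\sum_{t\leq j+J}\Big(\frac{Cq^tt^2}{n}\Big)^{30}
 \leq n^{2-2.4+o(1)}=o(1).
\]
The variable $R=R(r,\ell)+R(1,2t_1)+R'$ is a pattern count with the required
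properties.

\medskip
\noindent{\it The second moment of $\Phi$.}
Fix $(X,g)$ and $(Y,g')$, and let $U=X\cup Y$ have size $s$, where $r\leq s\leq2r$.
Follow $g$ from the points of $X$ and $g'$ from the points of $Y$. If $Xg=X$ and
$Yg'=Y$, then every component of $\Theta$ contains a closed walk labelled by a
non-trivial power of $g$ or $g'$. No component is then a tree, so
$\chi(\Theta)\geq0$. By (\ref{hits}), this has probability at most
$(48r\ell^2/n)^s$. There are at most $3^s\binom ns\leq(3en/r)^s$ choices of $(X,Y)$.
Hence
\[
 \expec[\Phi^2]\leq M_\ell^2\,(r+1)(C\ell^2)^{2r}=N^{o(1)}.
\]
\qed

\subsection{Proof of Proposition \ref{prop-count}}

We first show that nearly all words are admissible. We then determine when two
routes have the same plan.

\begin{lemma}\label{lem-adm}
Let $K$ be regular. For each pair and each length between $L-j$ and $L$, the
proportion of words of that length that are not admissible is $O(1/m)$.
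\end{lemma}

\proof
Let $w$ be uniform among the words of the given length. Given the preceding letters,
any $t$ consecutive letters take prescribed values with probability at most
$q^{-t}$. The same holds for $w^{-1}$.

\medskip
\noindent{\it Condition (a).}
By (R1), a given walk makes $J$ steps within $K$ with probability at most
$|V(K)|\Lambda q^{-J}$. So (a) fails with probability at most
$Cr^2\Lambda m^{-3}=O(1/m)$.

\medskip
\noindent{\it Condition (b).}
Again by (R1), a given walk exits through a given stub at a time less than $J$ with
probability at most
\begin{equation}\label{exit}
 \sum_{t\geq j}\Lambda q^{-t}\leq2\Lambda m^{-4}.
\end{equation}
For the walks from $y$, this remains true given the first $J$ letters of $w$. So (a)
holds and some $e_i$ equals some $f_{i'}$ with probability at most
$2r^2\Lambda m^{-4}$.

Suppose next that the walks from $x_i$ and $x_{i'}$, with $i\neq i'$, exit through
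the same stub at times $t\leq t'<J$. Since words act bijectively, $t<t'$. Fix
$i,i',t,t'$ and condition on the first $t-j$ letters, which take $x_i$ and $x_{i'}$
to points $v$ and $v'$ in $K$. Let $u$ be the next $j$ letters, and $z$ the $t'-t$
letters after these. Then $g=uzu^{-1}$ takes $v'$ to $v$ in $K$, and $|g|<j+J$. By
(R1), there are at most $2J\Lambda$ possibilities for $g$.

Each $g$ leaves at most two possibilities for $uz$. Indeed, if $z$ is not cyclically
reduced, then there is no cancellation in $uzu^{-1}$, and $uz$ is a prefix of $g$.
If $z$ is cyclically reduced, then $uz$ is a prefix of all high powers of $g$. Each
possibility has conditional probability at most $q^{-j}$. Summing over $i,i',t,t'$
gives at most $4r^2J^3\Lambda m^{-4}=O(1/m)$. The walks from $y$ are treated in the
same way.

\medskip
\noindent{\it Condition (c).}
Suppose that the subwords of $w$ of length $\lfloor L/2\rfloor$ at two given
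positions are equal (the positions being different) or inverse to each other. Then
at least $L/4-1$ letters of $w$ are determined by earlier ones. So (c) fails with
probability $O(L^2q^{-L/4})$, which is $O(1/m)$ because $\log m=o(L)$.
\qed

If $(w,h)$ is a route for $(x,y)$, then its {\it reversal} $(w^{-1},h^{-1})$ is a
route for $(y,x)$ with the same plan. Two routes with the same plan are
{\it parallel} if they traverse every segment in the same direction.

\begin{lemma}\label{lem-align}
If two routes have the same plan, then the first is parallel to the second or to
its reversal. If routes $(w,h)$ for $(x,y)$ and $(w',h')$ for $(x',y')$ are
parallel, then there are factorizations without cancellation
\[
 w=ucv,\qquad w'=u'cv',
\]
with $u,v,u',v'$ non-empty, such that $uu'^{-1}$ takes $X$ to $X'$ in $K$ and
$v^{-1}v'$ takes $Y$ to $Y'$ in $K$. Both of these words have length at most $\ell$.
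\end{lemma}

\proof
Write $w=ucv$ with $|u|=|v|=J$. By (a), the middle part $c$ lies inside every $z_i$,
and by (\ref{sizes}), $|c|\geq L/2$. Each segment of the first route is a segment of
the second, so it yields an occurrence of $c$ in $w'$ or in $w'^{-1}$, according to
its direction. By (c), there is only one such occurrence. So all segments are
traversed in the same relative direction, which proves the first claim.

In the parallel case, let $w'=u'cv'$ be this occurrence. Suppose that segment $i$ of
the first route is segment $i'$ of the second. Let $p$ and $p'$ be the prefixes of
$w$ and $w'$ that are followed in $K$ from $x_i$ and $x'_{i'}$. They end at the same
point, and their lengths lie between $j$ and $J$. Also $u=po$ and $u'=p'o$, where
$o$ is the part of $z_i$ before $c$. Hence $uu'^{-1}=pp'^{-1}$. This word has length
at most $2J=\ell$ and takes $x_i$ to $x'_{i'}$ in $K$. Since $i\mapsto i'$ is a
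bijection, it takes $X$ to $X'$. The argument at the other end is the same.
\qed

\noindent{\bf Proof of Proposition \ref{prop-count}.}
The claim about two pairs is immediate from Lemma \ref{lem-align}. Since
$|H|n^{-r}=(1-O(r^2/n))/N\leq1/N$, the upper bound in (\ref{count}) follows by
counting routes.

For the lower bound, call a letter {\it blocked at $X$} if it is the first letter of
a non-trivial word of length at most $\ell$ that takes $X$ to itself in $K$. By
(R2), all these words lie in a cyclic group, so at most two of the $2d\geq4$ letters
are blocked. Call $w$ {\it unblocked} if its first letter is not blocked at $X$ and
the first letter of $w^{-1}$ is not blocked at $Y$.

The letters of a uniform word of length $t$ form a symmetric Markov chain whose
non-trivial eigenvalues are $\pm1/q$. So the first and last letters are independent
and uniform up to an error $O(q^{-t})$. Also, $M_{L-j}\leq q^{-j}M_L$. Let $\iota'$
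be the number of true statements among the first two in the definition of the
defect. By Lemma \ref{lem-adm}, the number of routes with an unblocked word is at
least
\begin{equation}\label{routes}
 \big(2^{-\iota'}-O(1/m)\big)M_L|H|.
\end{equation}

Suppose that two of these routes are parallel. By Lemma \ref{lem-align},
$g=uu'^{-1}$ takes $X$ to itself in $K$. If $g\neq1$, then either $g$ starts with
the first letter of $u$, or $g^{-1}$ starts with the first letter of $u'$. Both are
impossible for unblocked words. Thus $u=u'$, and likewise $v=v'$, so that $w=w'$.
The plan records which $f_{i'}$ is joined to each $e_i$, so also $h=h'$.

Among any three routes with the same plan, two are parallel. Hence a plan arises
from at most two of the routes counted in (\ref{routes}). If it arises from two,
then one is parallel to the reversal of the other, and by Lemma \ref{lem-align} the
third statement in the definition of the defect holds. Therefore
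$|\Pi|\geq(2^{-\iota}-O(1/m))M_L|H|$. Since $\lambda=o(m)$, this proves
(\ref{count}).
\qed

\subsection{Proof of Proposition \ref{prop-conn}}

We apply Lemma \ref{lem-poisson} to the family ${\cal A}$ of all realizations of
plans in $\Pi$. Since $|\Pi|n^{-r}\leq2\lambda$, (\ref{oneplan}) gives
\begin{equation}\label{mu}
 \mu=|\Pi|n^{-r}+o(1),\qquad\mu\leq3\lambda,\qquad\mu^2k^2/n=o(1).
\end{equation}
It remains to bound $\theta$ and $\Delta$.

\medskip
\noindent{\it The bound on $\theta$.}
The points outside $V(K)$ are exchangeable, and a realization uses at most $k$ of
them. So the realizations covering a given stub at such a point have total
probability at most $2\mu k/n=o(\lambda m^{-4})$. For a stub at a point of $V(K)$,
(\ref{exit}) shows that the number of plans with a segment ending in this stub is
at most
\begin{equation}\label{stubplans}
 2M_L|H|\cdot2r\cdot2\Lambda m^{-4}\leq8\lambda r\Lambda m^{-4}n^r.
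\end{equation}
Hence $\theta\leq C\lambda r\Lambda m^{-4}=o(m^{-2})$, and $\delta=o(1)$.

If $K$ is tree-like, then each uncovered stub at $V(K)$ is reached from only one
entry, and by only one word, which has length $j$. In that case
$\theta\leq C\lambda m^{-4}$, so that $\mu\delta=O(\lambda^2/m^2)=o(1)$. The lower
bound in (\ref{poisson}), together with (\ref{count}), now gives (\ref{conn-low}).
The claim about pattern counts follows from (\ref{cond}).

\medskip
\noindent{\it The bound on $\Delta$.}
Fix $A\in{\cal A}$, with plan $\pi_A$, and work under $\prob_{K\cup A}$. No other
realization of $\pi_A$ can occur. The inner sum in $\Delta$ is therefore the sum,
over $\pi\neq\pi_A$, of the probability that $\pi$ is realized by a pattern $B$ that
shares an edge with $A$. We start with two observations.

First, suppose that a path of $B$ lies entirely in $A$. Its two ends are in $V(K)$
and its interior points are not, and the same is true of the paths of $A$, whose
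interiors are disjoint. So it is one of the paths of $A$, and its segment belongs
to $\pi_A$.

Second, let $(e,z,f)$ be a segment whose path in $B$ does not lie entirely in $A$.
Trace $z$ backwards from $f$ along edges of $A$, and let $f^*$ be the first stub
reached that $A$ does not cover; possibly $f^*=f$. The stub $f^*$ and its position
along $z$ depend only on $A$ and the segment. Now reveal the paths of $B$ forwards,
one after another. The edges of $B$ are distinct, so at this position a {\it new}
edge must be revealed, and it must end in $f^*$. Given the past, this has
probability at most
\begin{equation}\label{close}
 (n-|K|-2k)^{-1}=\big(1+O(m^5/n)\big)\,n^{-1}.
\end{equation}
We now distinguish three kinds of plans $\pi$.

\begin{enumerate}
\item {\it $\pi$ and $\pi_A$ have an end stub in common, but no segment.}
The bound (\ref{close}) applies to all $r$ segments, so $\pi$ is realized with
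probability at most $2n^{-r}$. Applying (\ref{stubplans}) to the $2r$ end stubs of
$A$, we see that these plans contribute $O(\lambda r^2\Lambda m^{-4})$.

\item {\it $\pi$ and $\pi_A$ have no end stub in common.}
Here (\ref{close}) applies to the last step of each path. If a path of $B$ uses an
edge of $A$, then the step before the first such use reveals a new edge that ends at
an interior point of $A$. This is not the last step of the path. There are at most
$k$ choices for it, each of conditional probability at most $2k/n$. These plans
contribute $O(|\Pi|n^{-r}k^2/n)=O(\lambda k^2/n)$.

\item {\it $\pi$ and $\pi_A$ have a segment in common.}
Let $(w,h)$ be a route with plan $\pi$. Then $w=pzp'$, where $(e,z,f)$ is one of the
$2r$ directed segments of $\pi_A$. The word $p$ leads in $K$ from an entry to the
point of $e$, and $p'$ leads in $K$ from the point of $f$ to an entry. Both have
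length less than $J$. By (R1), there are at most $4r(rJ\Lambda)^2$ choices for the
pair $(x,y)$ and the word $w$.

Fix these. The events that the plan of $(w,h)$ is realized are disjoint for
different $h$, since they imply $xw=y^h$. If a plan other than $\pi_A$ is realized
in this way, then the walk from some $x_i$ along $w$ leaves $K\cup A$. The least such
$i$ is determined by $x$, $w$, $K$ and $A$. Its segment is then determined by the
value of $h(i)$, for which there are at most $r$ choices. By (\ref{close}), the sum
over $h$ of the relevant probabilities is at most $2r/n$. These plans contribute
$O(r^4J^2\Lambda^2/n)$.
\end{enumerate}

Adding the three contributions and summing over $A$, we obtain from (\ref{param})
and (\ref{sizes}) that
\[
 \Delta\leq C\lambda\Big(\frac{\lambda r^2\Lambda}{m^4}+\frac{\lambda k^2}{n}
 +\frac{r^4J^2\Lambda^2}{n}\Big)=o(1).
\]
The upper bound in (\ref{poisson}), together with (\ref{mu}), now gives
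(\ref{conn-up}).
\qed

\end{document}
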